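\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Individual Secrecy for Multi-Antenna Broadcast Channels with Receiver Side Information:\\ Capacity without Channel Directions\\ and a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers secure broadcasting to two receivers, each of which knows the other's message, from a transmitter with $d$ antennas that knows the singular values of the channels but not their directions. No degradedness is assumed. For receivers with equal singular values and an eavesdropper with arbitrary ones, the individual and joint secrecy capacity regions are determined to within $O(\sqrt d)$, and hence exactly per antenna as $d$ grows. The same holds for the secrecy capacity of the Gaussian MIMO wiretap channel with unknown directions. The optimal signals are in general not Gaussian: the message selects subspaces of the time axis, and the antennas emit noise confined to them. A square-root law is also proved for all antenna numbers. Against receivers with $r$ antennas, an eavesdropper with $m\geq r$ equally strong eigenmodes has an effective array gain of $\sqrt{m/r}$. Gaussian wiretap codes concede the full gain $m/r$, and may achieve no secrecy rate at all while the secrecy capacity is arbitrarily large. The converses apply to all codes and rest on an entropy inequality for rotation-invariant pairs of random vectors.
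\end{abstract}

\section{Introduction}

\subsection{Background}

Chen, Koyluoglu and Sezgin \cite{CKS} studied the broadcast channel with receiver side information (BC-RSI) under \emph{individual} secrecy, which requires each of two messages, taken alone, to be hidden from an eavesdropper. They found that the capacity region is the line $R_1=R_2$ when the eavesdropper is strong, and a rectangle with two corners removed when it is weak. The general case was left open.

In their scalar Gaussian model, the noise variances decide who is strong. With several antennas there is usually no such order. For example, an eavesdropper may be farther away than the receivers but have a much larger array. If the transmitter knows the channel matrices, the wiretap problem of \cite{Wyner,CK} is solved by a Gaussian input aimed at the directions in which the receiver has an advantage \cite{KW,OH}. A transmitter that has no feedback, or that addresses an audience spread over all directions, cannot aim. This raises three questions. When is an eavesdropper strong in this situation? Which rates are achievable? Should the signals still be Gaussian?

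\subsection{Contributions}

We answer these questions for the Gaussian MIMO BC-RSI with unknown channel directions. The main results are as follows.
\begin{itemize}
\item For receivers with the same singular values, the individual and joint secrecy capacity regions are characterized up to $O(\sqrt d)$, for arbitrary singular values at the eavesdropper (Theorem~\ref{thm:cap}). The formula involves only two scalar random variables. The rates themselves are of order $d$.
\item With one message, this gives the secrecy capacity per antenna of the non-degraded MIMO wiretap channel with unknown directions. Let $a_j$ and $b_j$ be the squared singular values of the receiver and the eavesdropper. The capacity per antenna is positive if and only if, for some $x\geq0$,
\begin{equation}\label{eq:criterion}
\sum_j\Big(\frac{a_j}{1+a_jx}\Big)^2>\sum_j\Big(\frac{b_j}{1+b_jx}\Big)^2 .
\end{equation}
Isotropic Gaussian signalling with artificial noise requires the same condition without the squares.
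\item For flat spectra, the eavesdropper's effective array gain is $\sqrt{m/r}$ (Theorem~\ref{thm:sqrt}). The capacity region is determined to within $O(\log\log\mathrm{SNR})$ per receive antenna, for all $r\leq m\leq d$. This covers single-antenna receivers and the \emph{mixed} case, in which the eavesdropper lies between the two receivers.
\item Gaussian wiretap codes achieve no positive secrecy rate unless the receiver's gain exceeds that of the eavesdropper by the factor $m/r$ (Proposition~\ref{prop:gauss}). Their loss is therefore unbounded.
\end{itemize}

\subsection{Related Work}

Individual secrecy in broadcasting was further studied in \cite{MSB,CKS2,TOA}. With one message, our model is a compound wiretap channel \cite{LKPS}; see \cite{LiuLi} for recent one-shot bounds. Its capacity is known in the degraded case \cite{LKPS}, and for Gaussian uncertainty sets in which it equals the capacity of the worst pair of channels \cite{SL}. Neither property holds in general here. Secure degrees of freedom were studied in \cite{Khisti,HY}, and \cite{Khisti} shows that non-Gaussian alignment schemes help when there are finitely many states. For fading without transmitter state information, \cite{LinLin} solves a stochastically degraded MIMO case and \cite{LYT} treats single antennas. We know of no earlier capacity result for the non-degraded model considered here.

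Signalling by subspaces comes from noncoherent communication \cite{HM,ZT}, and noncoherent wiretap channels were studied in \cite{LMULH}. In our model the receivers do know their channels, and the subspaces serve only to provide secrecy. Artificial noise is due to \cite{GN}. The square-root scaling is that of the detection threshold for spiked covariance matrices \cite{BBP}. Our envelope formula resembles those for discrete wiretap channels in \cite{OU}.

The converse exchanges one output for another as in \cite{CK}, but across antennas rather than across time. It uses a high-dimensional entropic form of the fact that rotation-invariant sequences are nearly Gaussian mixtures \cite{DF}. The underlying inequality, Lemma~\ref{lem:ent}, is related to the Stein kernel bounds of \cite{LNP}. Its proof combines infinitesimal rotations \cite{CM} with a mass transport argument of the kind used in \cite{CE,Serre}. Conditioning on a random number of extra observations is the pinning technique of \cite{Montanari}.

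\section{System model}\label{sec:model}

Logarithms are natural, $C(x)=\frac12\log(1+x)$, and $[x]^+=\max\{x,0\}$. For $k\in\{1,2\}$ we write $\bar k=3-k$.

The messages $M_1,M_2$ are independent, and $M_k$ is uniform on $\lceil e^{nR_k}\rceil$ values. A stochastic encoder maps them to a real $d\times n$ matrix $X$ with $\E\|X\|_F^2\leq ndp$, so $p>0$ is the average power per antenna. The outputs are
\begin{align*}
Y_k&=\diag(a_k)^{1/2}Q_kX+N_k,\quad k=1,2;\\
Z&=\diag(a_e)^{1/2}Q_eX+N_e,
\end{align*}
where the noise entries are independent $\mathcal N(0,1)$. The \emph{gain vectors} $a_1,a_2,a_e\in[0,T]^d$, with $T>0$, are known to everybody. The orthogonal matrices $Q_1,Q_2,Q_e$ are fixed. They are known to the receivers and the eavesdropper, but not to the transmitter. By the singular value decomposition, this covers any numbers of receive antennas.

Receiver $k$ estimates $M_k$ from $(Y_k,M_{\bar k})$. A rate pair is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, there is an encoder such that, for all $Q_1,Q_2,Q_e$, both error probabilities are at most $\epsilon$ and
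\begin{equation}\label{eq:ind}
I(M_k;Z)\leq n\epsilon,\quad k=1,2.
\end{equation}
\emph{Joint} secrecy replaces \eqref{eq:ind} by $I(M_1,M_2;Z)\leq n\epsilon$. Limits of achievable pairs are also called achievable. The largest $R$ for which $(R,0)$ is achievable is the secrecy capacity $C_s$ of the wiretap channel to receiver 1.

For a gain vector $t$, let $\varphi_t(x)=\sum_{j=1}^dC(t_jx)$. We abbreviate
\begin{equation*}
\varphi_k=\varphi_{a_k},\qquad \varphi_e=\varphi_{a_e},\qquad \psi_k=\varphi_k-\varphi_e.
\end{equation*}
A \emph{power profile} is a pair $(u,v)$ of non-negative random variables, with finitely many values, such that $\E[v|u]=u$ and $\E u\leq p$. To each power profile we attach
\begin{equation*}
A_k=\varphi_k(\E u)-\E\varphi_k(v),\qquad
B_k=\varphi_k(\E u)-\E\varphi_k(u),\qquad
D_k=\E\psi_k(u)-\E\psi_k(v).
\end{equation*}
By concavity, $A_k\geq B_k\geq0$ and $A_k\geq B_k+D_k$.

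\section{An illustrative example}\label{sec:example}

Suppose that a receiver has one antenna of gain $g$, while the eavesdropper observes all $d$ transmit antennas separately with unit gain. An isotropic Gaussian codebook delivers $C(gp)$ nats to the receiver and $dC(p)$ nats to the eavesdropper. For $g\leq d$, the difference is never positive.

Instead, let the message select a subspace of $\RR^n$ of dimension $\alpha n$. Each antenna sends independent Gaussian noise inside this subspace, with variance $p/\alpha$ per dimension. Every linear combination of the antenna signals stays in the subspace, so the channel direction is irrelevant. We shall see that the two parties obtain
\begin{equation}\label{eq:example}
C(gp)-\alpha C(gp/\alpha)\qquad\text{and}\qquad d\,[C(p)-\alpha C(p/\alpha)]\leq\frac{dp^2}{4\alpha}
\end{equation}
nats per channel use, respectively. The inequality follows from $x-x^2/2\leq\log(1+x)\leq x$.

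For instance, take $d=g=100$, $p=0.035$ and $\alpha=0.14$. The Gaussian codebook gives about $0.75$ nats to the receiver and $1.72$ to the eavesdropper. The subspace code gives about $0.52$ and $0.16$. We observe the following.
\begin{itemize}
\item The receiver loses little when $\alpha$ is small.
\item The leakage is quadratic in $p$, rather than linear.
\item At a fixed received SNR $gp$, the leakage is of order $d/g^2$ at most. Secrecy is thus nearly free once $g\gg\sqrt d$.
\end{itemize}
The converses below show that no code improves on this scaling.

\section{Gaussian MIMO BC-RSI}\label{sec:main}

\subsection{An outer bound}

Throughout this section, let $\delta=6\sqrt d\,C(Tp)$.

\begin{theorem}\label{thm:outer}
Let $(R_1,R_2)$ be achievable under individual secrecy. Then for each $k\in\{1,2\}$ there is a power profile with $D_k\geq0$ and
\begin{equation*}
R_k\leq\min\{A_k,\ D_k+R_{\bar k}\}+\delta.
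\end{equation*}
Under joint secrecy, there is a power profile with $R_k\leq D_k+\delta$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:outer}, which uses the tools of Appendices~\ref{app:ent} and~\ref{app:iso}.
\end{IEEEproof}

The idea is to rotate the antennas at random. Given noisy versions of many rows of the rotated codeword, a further noisy row is then nearly Gaussian, whatever the code. Its conditional covariance is an $n\times n$ matrix. The variables $u$ and $v$ are eigenvalues of this matrix before and after the messages are revealed.

\subsection{An inner bound}

\begin{theorem}\label{thm:inner}
For every power profile, the following non-negative rate pairs are achievable under individual secrecy:
\begin{enumerate}
\item all pairs with $R_k\leq\min\{A_k,\ D_k+R_{\bar k}\}$ for $k=1,2$, provided that $D_1,D_2>0$;
\item all pairs $(R_0+R_1',\,R_0+R_2')$ with $0\leq R_0\leq\min\{B_1,B_2\}$ and $0\leq R_k'\leq[D_k]^+$.
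\end{enumerate}
If $D_1,D_2>0$, then all pairs in $[0,D_1]\times[0,D_2]$ are achievable under joint secrecy.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:inner}.
\end{IEEEproof}

The scheme is a two-level version of the example. A cloud center splits the time axis into orthogonal subspaces with powers $u$, and a satellite splits these further into subspaces with powers $v$. The decoders make no use of the channel directions.

\subsection{Individual secrecy capacity region}

Let $\check\psi_1$ be the largest convex function on $[0,\infty)$ that lies below $\psi_1$. Define
\begin{equation}\label{eq:Dstar}
D^*=\sup_{u:\ \E u\leq p}\E\big[\psi_1(u)-\check\psi_1(u)\big],
\end{equation}
where $u\geq0$ takes finitely many values.

\begin{theorem}\label{thm:cap}
For all gain vectors, $D^*\leq C_s\leq D^*+\delta$. If $a_1=a_2$, let $\mathcal R$ be the closure of the union, over all power profiles, of the non-negative pairs satisfying
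\begin{align*}
\max\{R_1,R_2\}&\leq\varphi_1(\E u)-\E\varphi_1(v);\\
|R_1-R_2|&\leq\E\psi_1(u)-\E\psi_1(v).
\end{align*}
Then $\mathcal R$ is achievable under individual secrecy, and every achievable pair is within $\delta$ of a point of $\mathcal R$ in each coordinate. Under joint secrecy, the same holds with $[0,D^*]^2$ in place of $\mathcal R$.
\end{theorem}
\begin{IEEEproof}
The value $\check\psi_1(x)$ is the infimum of $\E\psi_1(v)$ over finite-valued $v\geq0$ with mean $x$. Hence $D^*$ is the supremum of $D_1$ over all power profiles. The claims on $C_s$ and on joint secrecy now follow from Theorems~\ref{thm:outer} and~\ref{thm:inner}.

Let $a_1=a_2$. A profile with $D_1<0$ contributes nothing to $\mathcal R$. A profile with $D_1>0$ is covered by part 1) of Theorem~\ref{thm:inner}. A profile with $D_1=0$ is covered by part 2), applied to $(v,v)$. Conversely, let $(R_1,R_2)$ be achievable with $R_1\geq R_2$, say. Put $\tilde R_1=[R_1-\delta]^+$ and $\tilde R_2=\min\{R_2,\tilde R_1\}$. By Theorem~\ref{thm:outer} with $k=1$, this pair lies in $\mathcal R$.
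\end{IEEEproof}

If the empirical distributions of the gains are held fixed as $d$ grows, then $\mathcal R$ and $D^*$ scale linearly in $d$, while $\delta/d\to0$. So Theorem~\ref{thm:cap} gives the exact limits per antenna. We also note the following.
\begin{itemize}
\item We have $D^*>0$ exactly when $\psi_1$ is not convex. Differentiating twice gives \eqref{eq:criterion}.
\item If $\psi_1$ and $\psi_2$ are convex, the eavesdropper is \emph{strong}. Here $D_k\leq0$, and up to $\delta$ the region is the line $R_1=R_2\leq\min_k\varphi_k(p)$. It is approached by $u=v\in\{0,p/\alpha\}$ with mean $p$, as $\alpha\to0$.
\item If $\psi_1$ and $\psi_2$ are concave and not identically zero, the eavesdropper is \emph{weak}. As $\psi_k'(x)\to0$ at infinity, $\psi_k$ is then non-decreasing, so $D_k\leq\psi_k(p)$. Up to $\delta$ the region is $R_k\leq\min\{\varphi_k(p),\psi_k(p)+R_{\bar k}\}$. It is approached by $u=p$ and $v\in\{0,p/\alpha\}$, as $\alpha\to0$.
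\end{itemize}
The last two statements do not require $a_1=a_2$. They recover the two shapes found in \cite{CKS}, with convexity and concavity in the role of degradedness.

\section{A square-root law}\label{sec:sqrt}

The error $\delta$ is too large to be informative when the receivers have few antennas. We now treat all antenna numbers, for flat spectra. Let $1\leq r\leq m\leq d$. Receiver $k$ has $r$ gains equal to $g_k>0$, the eavesdropper has $m$ gains equal to $1$, and all other gains are zero. Define
\begin{gather*}
g_e=\sqrt{m/r},\qquad C_k=rC(g_kp)\quad\text{for }k\in\{1,2,e\},\\
S=p\max\{g_1,g_2,g_e\},\qquad \gamma=r\Big(2+\frac14\log\big(1+C(S)\big)\Big).
\end{gather*}

\subsection{Approximate capacity region}

\begin{theorem}\label{thm:sqrt}
Let $\mathcal R'$ be the set of non-negative pairs with
\begin{equation}\label{eq:sqrtregion}
R_k\leq\min\{C_k,\ [C_k-C_e]^++R_{\bar k}\},\quad k=1,2.
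\end{equation}
Every achievable pair is within $\gamma$ of a point of $\mathcal R'$ in each coordinate, and every point of $\mathcal R'$ is within $\gamma$ of an achievable pair. Moreover, with $\kappa=rg_1^2/m$ and $x=g_1p$, we have for every $\alpha\in(0,1]$
\begin{equation}\label{eq:ratio}
C_1-r\Big(\alpha C(x/\alpha)+\frac{x^2}{4\kappa\alpha}\Big)\leq C_s\leq12\kappa\,C_1.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sqrt}.
\end{IEEEproof}

The region \eqref{eq:sqrtregion} has the form of the linear deterministic region \cite[Theorem 2]{CKS}, for an eavesdropper with $r$ antennas of gain $\sqrt{m/r}$. At a fixed received SNR $x$, \eqref{eq:ratio} shows that $C_s/C_1\to0$ as $\kappa\to0$. Taking $\alpha=\kappa^{-1/2}$ shows that $C_s/C_1\to1$ as $\kappa\to\infty$. Both limits are uniform in the antenna numbers.

When $r$ and $m$ are proportional to $d$, the threshold is sharp, since \eqref{eq:criterion} reduces to $rg_1^2>m$. Thus $C_s=O(\sqrt d)$ for fixed $1<g_1\leq\sqrt{m/r}$. In contrast, every single pair of channels in the uncertainty set has secrecy capacity at least $r[C(g_1p)-C(p)]$, which is of order $d$. The worst-pair bound therefore cannot detect this threshold.

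\subsection{Comparison with Gaussian signalling}

\begin{proposition}\label{prop:gauss}
Let $g_1\leq m/r$, and let $U\to V\to X$ be jointly Gaussian, where $X$ is a block of any length. For every $Q_e$ there is a $Q_1$ with $I(V;Y_1|U)\leq I(V;Z|U)$. The same holds if the variables are Gaussian only conditionally on a time-sharing variable included in $U$.
\end{proposition}
\begin{IEEEproof}
Let $K_1\succeq K_0$ be the covariance matrices of the vectorized block given $U$ and given $(U,V)$. Put $K_x=K_0+x(K_1-K_0)$. For an output whose channel has Gram matrix $\Gamma$ on the block, the conditional mutual information is
\begin{equation*}
\frac12\int_0^1\tr\big[(K_1-K_0)\,\Gamma(I+K_x\Gamma)^{-1}\big]\,dx.
\end{equation*}
This is concave and non-decreasing in $\Gamma$, because
\begin{equation*}
y^\top\Gamma(I+K\Gamma)^{-1}y=\min_w\big\{(y-K^{1/2}w)^\top\Gamma(y-K^{1/2}w)+\|w\|^2\big\}.
\end{equation*}
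Choose the receiver's $r$-dimensional row space uniformly inside the eavesdropper's. The receiver's mean Gram matrix is then $rg_1/m\leq1$ times that of the eavesdropper. By Jensen's inequality, the claim holds on average over $Q_1$. The law of $Q_1$ does not depend on $K_0$ or $K_1$, so we may also average over a time-sharing variable.
\end{IEEEproof}

Hence the usual Gaussian wiretap rate, with any beamforming, artificial noise and time sharing, is zero at $g_1=m/r$. For the same gain and $p=1/g_e$, Theorem~\ref{thm:sqrt} gives $C_s=\frac r4\log\frac mr-O(r\log\log\frac mr)$ as $m/r\to\infty$.

\section{Conclusion}

We determined the secrecy capacity per antenna of the Gaussian MIMO wiretap channel with unknown directions, and the corresponding BC-RSI regions for receivers with equal gains. Subspace signalling reduces the eavesdropper's array gain to its square root, and no code improves this scaling.

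Several questions remain open. Our results are not exact at a fixed number of antennas. For receivers with different general spectra, the inner and outer bounds may differ, because the outer bound allows a separate profile for each receiver. Finally, the subspace codes need the channel to stay constant over long blocks, and short coherence times may lead to a different answer.

\appendices

\section{An Entropy Inequality for Rotation-Invariant Pairs}\label{app:ent}

\begin{lemma}\label{lem:ent}
Let $\xi,\zeta$ be random vectors in $\RR^n$ with finite second moments, such that $\xi\cos\theta+\zeta\sin\theta$ has the law of $\xi$ for every $\theta$. Suppose that $\xi$ has a bounded, everywhere positive density $f$, and that $\tau=\E[\zeta\zeta^\top|\xi]\succeq I$. With $\Sigma=\E\,\xi\xi^\top$, we have
\begin{equation*}
h(\xi)\geq\frac n2\log(2\pi e)+\E\log\det\tau-\frac12\log\det\Sigma .
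\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $q$ be the density of $\mathcal N(0,\Sigma^{-1})$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there is a convex function $\Phi$ such that $\nabla\Phi(\xi)$ has density $q$ and
\begin{equation}\label{eq:MA}
f(\xi)=q(\nabla\Phi(\xi))\det\nabla^2\Phi(\xi)\quad\text{almost surely}.
\end{equation}
Here $\nabla^2\Phi$ is the Hessian in the second-order expansion that a convex function has at almost every point. Since $f>0$, the function $\Phi$ is finite on $\RR^n$.

The variable $\Phi(\xi)$ is integrable, since it lies between an affine function of $\xi$ and $\Phi(0)+\xi^\top\nabla\Phi(\xi)$. By convexity, so is $\Phi(\xi\cos\theta)$ for small $\theta$. Put
\begin{equation*}
F_\theta=\Phi(\xi\cos\theta+\zeta\sin\theta)+\Phi(\xi\cos\theta-\zeta\sin\theta)-2\Phi(\xi\cos\theta)\geq0.
\end{equation*}
The invariance assumption and convexity give
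\begin{equation*}
\E F_\theta=2\E[\Phi(\xi)-\Phi(\xi\cos\theta)]\leq2(1-\cos\theta)\,\E\,\xi^\top\nabla\Phi(\xi).
\end{equation*}
Expanding $\Phi$ at $\xi$ shows that $F_\theta/\theta^2\to\zeta^\top\nabla^2\Phi(\xi)\zeta$ almost surely as $\theta\to0$. Therefore
\begin{equation*}
\E\tr\big(\tau\nabla^2\Phi(\xi)\big)=\E\,\zeta^\top\nabla^2\Phi(\xi)\zeta\stackrel{(a)}{\leq}\E\,\xi^\top\nabla\Phi(\xi)\stackrel{(b)}{\leq}n,
\end{equation*}
where $(a)$ is Fatou's lemma, and $(b)$ is the Cauchy--Schwarz inequality for $\Sigma^{-1/2}\xi$ and $\Sigma^{1/2}\nabla\Phi(\xi)$.

The matrix $\tau\nabla^2\Phi(\xi)$ has positive eigenvalues, so its log-determinant is at most its trace minus $n$. Thus $\E\log\det\nabla^2\Phi(\xi)\leq-\E\log\det\tau$. Finally, \eqref{eq:MA} gives
\begin{equation*}
h(\xi)=\frac n2\log(2\pi e)-\frac12\log\det\Sigma-\E\log\det\nabla^2\Phi(\xi),
\end{equation*}
which proves the lemma.
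\end{IEEEproof}

\section{Isotropic Inputs}\label{app:iso}

Let $W$ be a finite random variable and $X$ a $d\times n$ random matrix with $\E\|X\|_F^2\leq ndp$. We call $(W,X)$ \emph{isotropic} if $(W,QX)$ has the same law for every orthogonal $Q$. Write the rows of $X$ as vectors $X_1,\dots,X_d\in\RR^n$. Let $S_j(t)$ be $\sqrt t\,X_j$ plus independent standard Gaussian noise. For a gain vector $t$, set
\begin{equation*}
J(t)=I\big(W;S_1(t_1),\dots,S_d(t_d)\big).
\end{equation*}

\begin{lemma}\label{lem:sym}
Let $(R_1,R_2)$ be achievable and $\eta>0$. Then there are $n$ and an isotropic pair such that
\begin{equation*}
nR_k\leq J(a_k)+n\eta\quad(k=1,2),\qquad J(a_e)\leq n\min\{R_1,R_2\}+n\eta.
\end{equation*}
Under joint secrecy, we may also require $J(a_e)\leq n\eta$.
\end{lemma}
\begin{IEEEproof}
Take a code with codeword $X'$. Let $W=(M_1,M_2)$ and $X=QX'$, where $Q$ is an independent Haar orthogonal matrix. Then $(W,X)$ is isotropic. Consider the outputs of the code for $Q_1=Q_2=Q_e=Q$. We have
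\begin{equation*}
J(a_e)\leq I(W;Z|Q)\leq I(M_k;Z|Q)+H(M_{\bar k}),\quad k=1,2,
\end{equation*}
which gives the bounds on $J(a_e)$. By Fano's inequality, for small $\epsilon$ and large $n$,
\begin{equation*}
nR_k-n\eta/2\leq I(W;Y_k|Q)\leq J(a_k)+I(Q;Y_k|W)\leq J(a_k)+I(Q;Y_k|X').
\end{equation*}
Given $X'$, each row of $Y_k$ has second moment matrix at most $I+\frac TdX'^\top X'$, and $X'$ has rank at most $d$. Hence $I(Q;Y_k|X')\leq d^2C(Tnp/d)=o(n)$.
\end{IEEEproof}

A \emph{view} $\Ac$ is a tuple consisting of observations $S_j(t_j)$ of some rows, and possibly $W$. The rows that it does not observe are \emph{free}. Given $\Ac$, the law of the free rows is invariant under orthogonal transformations among them. If row $j$ is free, define
\begin{equation*}
\Sigma_\Ac=\E[X_jX_j^\top|\Ac],\qquad\Lambda_t(\Ac)=\frac12\,\E\log\det(I+t\Sigma_\Ac).
\end{equation*}
These do not depend on which free row is used. For a vector in $\RR^n$, we write $\tilde h=h-\frac n2\log(2\pi e)$.

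\begin{lemma}\label{lem:rules}
Let $(W,X)$ be isotropic, and let the view $\Bc$ extend the view $\Ac$ and have a free row.
\begin{enumerate}
\item[(i)] $0\leq\Lambda_t(\Bc)\leq\Lambda_t(\Ac)\leq nC(tp)$.
\item[(ii)] If row $j$ is free in $\Ac$, then $\tilde h(S_j(t)|\Ac)\leq\Lambda_t(\Ac)$. If a second row is also free, then
\begin{equation*}
\tilde h(S_j(t)|\Ac)\geq2\Lambda_t(\Ac,S_j(t))-\Lambda_t(\Ac).
\end{equation*}
\item[(iii)] For $g\geq1$, we have $\Lambda_g(\Ac)-\Lambda_g(\Bc)\leq g^2[\Lambda_1(\Ac)-\Lambda_1(\Bc)]$.
\item[(iv)] $J$ is symmetric in the gains. Raising one gain from $t$ to $t'$ increases $J$ by an amount between $0$ and $n[C(t'p)-C(tp)]$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (i) follows from $\E[\Sigma_\Bc|\Ac]=\Sigma_\Ac$, the bound $\E\tr\Sigma_\Ac\leq np$, and the concavity of $\log\det$.

The upper bound in (ii) is the Gaussian maximum entropy bound. For the lower bound, let $j'$ be the second free row. Apply Lemma~\ref{lem:ent} conditionally on $\Ac$, with $\xi=S_j(t)$ and $\zeta=S_{j'}(t)$. There $\Sigma=I+t\Sigma_\Ac$ and $\tau=I+t\Sigma_{(\Ac,S_j(t))}$.

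For (iii), put $\Delta=\Sigma_\Bc-\Sigma_\Ac$ and $\Sigma_x=\Sigma_\Ac+x\Delta$. Since $\E[\Delta|\Ac]=0$, Taylor's formula gives
\begin{equation*}
\Lambda_t(\Ac)-\Lambda_t(\Bc)=\frac{t^2}2\,\E\int_0^1(1-x)\tr\Big[\big((I+t\Sigma_x)^{-1}\Delta\big)^2\Big]dx.
\end{equation*}
The trace is non-increasing in $t$, because $\tr(P\Delta P\Delta)\leq\tr(P'\Delta P'\Delta)$ whenever $0\preceq P\preceq P'$.

In (iv), symmetry follows from isotropy. Observing row $j$ with gain $t'$ is equivalent to observing $S_j(t)$ together with a second observation $S'$ of gain $t'-t$ and independent noise. The increase of $J$ is thus a conditional mutual information between $W$ and $S'$, and it is at most $I(X_j;S'|S_j(t))$. The best scalar multiple of $S_j(t)$ estimates $X_j$ with mean square error at most $np/(1+tp)$. Hence
\begin{equation*}
I(X_j;S'|S_j(t))\leq nC\Big(\frac{(t'-t)p}{1+tp}\Big)=n[C(t'p)-C(tp)].
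\end{equation*}
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Fix $k$ and put $c=C(Tp)$. By Lemma~\ref{lem:sym} with $\eta=c$, it suffices to find, for every isotropic pair, a power profile with $D_k\geq0$ and
\begin{align}
J(a_k)&\leq nA_k+(6\sqrt d-2)nc,\label{eq:goal1}\\
J(a_k)-J(a_e)&\leq nD_k+(6\sqrt d-2)nc.\label{eq:goal2}
\end{align}
For $d\leq2$, take $u=v=0$ and use $J(a_k)\leq ndc$. For $d\geq3$, let $\ell=\lceil\sqrt d\rceil$ and $d'=d-\ell\geq1$.

{\em Random gains:} Draw $\alpha_1,\dots,\alpha_d$ uniformly from the entries of $a_k$, and $\beta_1,\dots,\beta_d$ uniformly from the entries of $a_e$, all independently. Information quantities are computed for fixed gains and then averaged. For a gain vector $t$, let $\nu_t(x)$ count the indices $j$ with $C(t_jp)>x$. Sorting the gains and applying Lemma~\ref{lem:rules}(iv) to each row gives
\begin{equation*}
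J(a_k)-J(\alpha)\leq n\int_0^c[\nu_{a_k}(x)-\nu_\alpha(x)]^+dx.
\end{equation*}
Here $\nu_\alpha(x)$ is binomial, with mean $\nu_{a_k}(x)$ and variance at most $d/4$. So the integrand has mean at most $\sqrt d/4$. The same argument bounds $J(\beta)-J(a_e)$. Thus
\begin{equation}\label{eq:sample}
J(a_k)\leq\E J(\alpha)+nc\sqrt d/4,\qquad J(a_e)\geq\E J(\beta)-nc\sqrt d/4.
\end{equation}

{\em Extra observations:} For $0\leq s\leq\ell$, let $J_s(t)$ be the value of $J$ when the first $d'$ rows have gains $t_1,\dots,t_{d'}$, the next $s$ rows have gain $T$, and the rest have gain zero. By Lemma~\ref{lem:rules}(iv),
\begin{equation}\label{eq:drop}
J(\alpha)\leq J_0(\alpha)+\ell nc\leq J_s(\alpha)+\ell nc,\qquad J(\beta)\geq J_s(\beta)-snc.
\end{equation}
For $1\leq i\leq d'$, define the views
\begin{equation*}
\Ac_{i,s}=\Big((S_j(\alpha_j))_{j<i},\ (S_j(\beta_j))_{i<j\leq d'},\ (S_j(T))_{d'<j\leq d'+s}\Big),\qquad\Bc_{i,s}=(\Ac_{i,s},W).
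\end{equation*}
For $s<\ell$, rows $i$ and $d'+s+1$ are free in both views. For every $t\leq T$,
\begin{align}
\Lambda_t(\Ac_{i,s})-\tilde h(S_i(t)|\Ac_{i,s})
&\stackrel{(a)}{\leq}2\big[\Lambda_t(\Ac_{i,s})-\Lambda_t(\Ac_{i,s},S_i(t))\big]\nonumber\\
&\stackrel{(b)}{\leq}2\big[\Lambda_t(\Ac_{i,s})-\Lambda_t(\Ac_{i,s},S_i(T))\big]\nonumber\\
&\stackrel{(c)}{=}2\big[\Lambda_t(\Ac_{i,s})-\Lambda_t(\Ac_{i,s+1})\big],\label{eq:pin}
\end{align}
where $(a)$ is Lemma~\ref{lem:rules}(ii); $(b)$ holds by concavity of $\log\det$, since $S_i(t)$ is a degraded version of $S_i(T)$; and $(c)$ follows by exchanging rows $i$ and $d'+s+1$.

From now on, $s$ is uniform on $\{0,\dots,\ell-1\}$. The right side of \eqref{eq:pin} telescopes, so by Lemma~\ref{lem:rules}(i) its average is at most $2nc/\ell$. The same bound holds for $\Bc_{i,s}$.

{\em The power profile:} Draw $\alpha,\beta,s$, a uniform index $i\leq d'$, and the view $\Bc_{i,s}$. Choose orthonormal eigenbases $(e_\mu)$ of $\Sigma_{\Ac_{i,s}}$ and $(f_\rho)$ of $\Sigma_{\Bc_{i,s}}$, each as a measurable function of its matrix. Select $(\mu,\rho)$ with probability $(e_\mu^\top f_\rho)^2/n$. Let $u$ and $v$ be the eigenvalues belonging to $e_\mu$ and $f_\rho$.

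Each of $\mu$ and $\rho$ is uniform, conditionally on everything drawn before. Averaging $v$ over $\rho$ gives $e_\mu^\top\Sigma_{\Bc_{i,s}}e_\mu$, and averaging this over $W$ gives $e_\mu^\top\Sigma_{\Ac_{i,s}}e_\mu=u$. Hence $\E[v|u]=u$ and $\E u=\E\|X_1\|^2/n\leq p$. The views do not involve $\alpha_i$, so
\begin{equation}\label{eq:scalar}
\E\Lambda_{\alpha_i}(\Ac_{i,s})=\frac nd\,\E\varphi_k(u),\qquad
\E\Lambda_{\alpha_i}(\Bc_{i,s})=\frac nd\,\E\varphi_k(v).
\end{equation}
The same identities hold with $\beta_i$ and $\varphi_e$ in place of $\alpha_i$ and $\varphi_k$. For the moment, $A_k$ and $D_k$ refer to this pair $(u,v)$, which need not be finite-valued.

{\em Bounding the rates:} Changing the gains from $\beta$ to $\alpha$ one row at a time gives
\begin{align*}
J_s(\alpha)-J_s(\beta)=\sum_{i=1}^{d'}\Big[&\tilde h(S_i(\alpha_i)|\Ac_{i,s})-\tilde h(S_i(\alpha_i)|\Bc_{i,s})\\
&-\tilde h(S_i(\beta_i)|\Ac_{i,s})+\tilde h(S_i(\beta_i)|\Bc_{i,s})\Big].
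\end{align*}
Bound the two terms with a plus sign by the upper bound in Lemma~\ref{lem:rules}(ii), and the other two by \eqref{eq:pin}. With \eqref{eq:scalar}, we obtain
\begin{equation}\label{eq:diff}
\E[J_s(\alpha)-J_s(\beta)]\leq\frac{d'}d\,nD_k+\frac{4d'nc}\ell.
\end{equation}
Next, $\Bc_{i,s}$ contains $W$ and all $S_j(\alpha_j)$ with $j<i$. So the chain rule gives
\begin{equation}\label{eq:total}
\E J_0(\alpha)\leq\sum_{i=1}^{d'}\E\big[nC(\alpha_i\E u)-\tilde h(S_i(\alpha_i)|\Bc_{i,s})\big]\leq\frac{d'}d\,nA_k+\frac{2d'nc}\ell.
\end{equation}
Since $\sqrt d\leq\ell<\sqrt d+1$, we have
\begin{equation*}
\frac{\sqrt d}2+\ell+\frac{\ell-1}2+\frac{4d'}\ell\leq6\sqrt d-3.
\end{equation*}
Combining \eqref{eq:sample}, \eqref{eq:drop}, \eqref{eq:diff} and \eqref{eq:total} therefore proves \eqref{eq:goal1} and \eqref{eq:goal2}, with $[D_k]^+$ in place of $D_k$ and with $nc$ to spare.

{\em Finite support:} Let $[u]$ and $[v]$ be finite quantizations of $u$ and $v$. Replace $(u,v)$ by the conditional expectations of $v$ given $[u]$ and given $([u],[v])$. This is a power profile, and it tends to $(u,v)$ in $L^1$ as the quantizations are refined. The functions $\varphi_k$ and $\varphi_e$ are Lipschitz, so we can keep the changes in $A_k$ and $D_k$ below $c$. Finally, if $D_k<0$, replace $u$ by $v$. This makes $D_k=0$ and leaves $A_k$ unchanged, which completes the proof.

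\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

We use three results of \cite{CKS} for a memoryless BC-RSI with $U\to V\to(Y_1,Y_2,Z)$. Write $E_k=I(V;Y_k|U)-I(V;Z|U)$.
\begin{enumerate}
\item[(S1)] If $E_1,E_2\geq0$, the pairs with $R_k\leq\min\{I(V;Y_k),E_k+R_{\bar k}\}$ for $k=1,2$ are achievable under individual secrecy \cite[Theorem 7]{CKS}.
\item[(S2)] If $E_1\geq0$, so are the pairs with $R_2\leq\min_kI(U;Y_k)$ and $R_2\leq R_1\leq R_2+E_1$. This is \cite[Theorem 11]{CKS} with $V_0=V_2=U$ and $V_1=V$.
\item[(S3)] If $U$ is constant and $E_1,E_2\geq0$, the pairs with $R_k\leq E_k$ are achievable under joint secrecy \cite[Corollary 13]{CKS}.
\end{enumerate}
We apply them to blocks of $n$ channel uses.

{\em Signal construction:} By continuity, we may assume that the profile has rational probabilities. Let $n$ be a multiple of their common denominator. For each value $u_j$ of $u$, put $n_j=n\Pr\{u=u_j\}$. Let $P_j$ be an $n_j\times n_j$ diagonal matrix whose entries have the law of $v$ given $u=u_j$ as their empirical distribution. Take independent Haar orthogonal matrices $O$ of size $n$ and $O_j$ of size $n_j$, and set
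\begin{equation*}
U=O,\qquad V=(O,O_1,O_2,\dots),\qquad K_V=O\,\diag(O_1P_1O_1^\top,O_2P_2O_2^\top,\dots)\,O^\top.
\end{equation*}

{\em Encoding:} Given $V$, the transmitter draws the $d$ rows of $X$ independently from $\mathcal N(0,K_V)$. The power constraint holds for each value of $V$. Given $V$, the matrix $QX$ has the same law for every orthogonal $Q$. So the channels from $V$ to $Y_1$, $Y_2$ and $Z$ do not depend on the directions, and one code serves all of them.

{\em Information rates:} Let $Y=(S_1(t_1),\dots,S_d(t_d))$ for a gain vector $t$, and let $h_0$ be the entropy of its noise. Then $h(Y|V)=h_0+n\E\varphi_t(v)$. We claim that, as $n\to\infty$,
\begin{equation}\label{eq:hY}
h(Y)=h_0+n\varphi_t(\E u)-O(1).
\end{equation}
The upper bound is the Gaussian bound. For the lower bound, append one more row to $X$, and let $\Ac_i$ be the view consisting of the first $i$ rows of $Y$. Then $\Sigma_{\Ac_i}=\E[K_V|\Ac_i]$ has trace $n\E u$, and its eigenvalues are at most the largest value $v_{\max}$ of $v$.

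By Bayes' rule and the invariance of $O$, the matrix $\Sigma_{\Ac_i}$ commutes with every orthogonal map of $\RR^n$ that fixes the $i$ observed rows. On their orthogonal complement it is thus a multiple of the identity, and the multiple is at least $\E u-iv_{\max}/n$. Hence $\Lambda_x(\Ac_i)=nC(x\E u)-O(1)$ for every fixed $x$ and $i\leq d$. Lemma~\ref{lem:rules}(ii) now gives
\begin{equation*}
\tilde h(S_i(t_i)|\Ac_{i-1})\geq nC(t_i\E u)-O(1),
\end{equation*}
and summing over $i$ proves \eqref{eq:hY}.

Given $U$, the column blocks of $YO$ are independent, and \eqref{eq:hY} applies to each of them. So $h(Y|U)=h_0+n\E\varphi_t(u)-O(1)$. It follows that
\begin{equation*}
\frac1nI(V;Y_k)\to A_k,\qquad\frac1nI(U;Y_k)\to B_k,\qquad\frac1nE_k\to D_k.
\end{equation*}

{\em Discretization:} The cited results are stated for finite alphabets. Replace the Haar measures by finitely supported measures that converge weakly to them. All covariance matrices lie in a compact set, so the mutual informations converge. Then quantize the outputs. For a finite input alphabet and a fine enough quantization $[Z]$, the quantity $I(V;Z|[Z])$ is arbitrarily small, uniformly in the input law. It bounds the additional leakage per block to an eavesdropper that does not quantize.

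{\em Achievable rate region:} Part 1) follows from (S1). Part 2) is contained in part 1) if $D_1,D_2>0$, because $B_k+D_k\leq A_k$. It follows from (S2) if exactly one $D_k$ is positive, and from (S1) with $V$ replaced by $U$ if neither is. The joint secrecy claim follows from (S3), after fixing $O=I$.

\section{Proof of Theorem~\ref{thm:sqrt}}\label{app:sqrt}

Let $J^{(g)}$ denote the value of $J$ when $r$ gains equal $g$ and the others are zero.

\begin{lemma}\label{lem:few}
For every isotropic pair and every $g>0$,
\begin{equation*}
J^{(g)}-J(a_e)\leq12\,\frac{rg^2}m\,nrC(gp).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:rules}(iv), the left side is at most $nrC(gp)$, and it is at most zero if $g\leq1$. So we may assume $g>1$ and $m\geq2r$.

Put $L=m-r$. In this proof, write $Y_i=S_i(g)$ for $i\leq r$ and $Z_j=S_{r+j}(1)$ for $j\leq L$, and let $Y^i$ and $Z^j$ denote initial segments. Let
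\begin{equation*}
\Theta=I(W;Y^r)-I(W;Z^L)\geq J^{(g)}-J(a_e).
\end{equation*}
We may assume $\Theta\geq0$. For $0\leq j<L$, row $r+j+1$ is free in the view $\Bc_j=(W,Y^r,Z^j)$. We have
\begin{align*}
\Theta\leq I(W;Y^r|Z^j)&\leq\sum_{i=1}^r\big[\tilde h(Y_i|Z^j)-\tilde h(Y_i|W,Y^{i-1},Z^j)\big]\\
&\stackrel{(a)}{\leq}\sum_{i=1}^r\big[\Lambda_g(Z^j)-2\Lambda_g(W,Y^i,Z^j)+\Lambda_g(W,Y^{i-1},Z^j)\big]\\
&\stackrel{(b)}{\leq}2r\big[\Lambda_g(Z^j)-\Lambda_g(\Bc_j)\big]\\
&\stackrel{(c)}{\leq}2rg^2\big[\Lambda_1(Z^j)-\Lambda_1(\Bc_j)\big]\\
&\stackrel{(d)}{\leq}2rg^2\big[I(W,Y^r;Z_{j+1}|Z^j)+2\Lambda_1(Z^j)-2\Lambda_1(Z^{j+1})\big],
\end{align*}
where $(a)$, $(b)$ and $(c)$ use parts (ii), (i) and (iii) of Lemma~\ref{lem:rules}, respectively. Step $(d)$ uses the upper bound of (ii) for $\tilde h(Z_{j+1}|\Bc_j)$, and the lower bound of (ii) for $\tilde h(Z_{j+1}|Z^j)$ with row 1 as the second free row.

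Summing over $j$ gives $L\Theta\leq2rg^2[I(W,Y^r;Z^L)+2nC(p)]$. Moreover,
\begin{equation*}
I(W,Y^r;Z^L)\leq I(W;Z^L)+I(X;Y^r|W)=I(X;Y^r)-\Theta\leq nrC(gp).
\end{equation*}
The lemma follows, since $L\geq m/2$ and $C(p)\leq rC(gp)$.
\end{IEEEproof}

{\em Converse:} Lemma~\ref{lem:sym} and Lemma~\ref{lem:rules}(iv) give $R_k\leq C_k$. Lemmas~\ref{lem:sym} and~\ref{lem:few} give the upper bound in \eqref{eq:ratio}.

Next, put $\omega=1+12C(S)$ and $g_0=g_e/\sqrt\omega$. By Lemma~\ref{lem:few}, $J^{(g_0)}-J(a_e)\leq nr$. By Lemma~\ref{lem:rules}(iv),
\begin{equation*}
J^{(g_k)}-J^{(g_0)}\leq nr[C(g_kp)-C(g_0p)]^+\leq n[C_k-C_e]^++\frac{nr}4\log\omega.
\end{equation*}
Since $r+\frac r4\log\omega\leq\gamma$, Lemma~\ref{lem:sym} yields $R_k-R_{\bar k}\leq[C_k-C_e]^++\gamma$. Lowering the larger rate by $\gamma$, but not below the smaller rate, therefore gives a point of $\mathcal R'$.

{\em Achievability:} Fix $u_0\leq p$ and $\alpha\in(0,1]$. With probability $1-\epsilon$, let $u=u_0$; in this case let $v=u_0/\alpha$ with probability $\alpha$, and $v=0$ otherwise. With probability $\epsilon$, let $u=v=u_0+(p-u_0)/\epsilon$. In the limit $\epsilon\to0$, using the bound in \eqref{eq:example}, we get
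\begin{equation*}
B_k=r[C(g_kp)-C(g_ku_0)],\qquad D_k\geq r[C(g_ku_0)-\alpha C(g_ku_0/\alpha)]-\frac{mu_0^2}{4\alpha}.
\end{equation*}
The choice $u_0=p$ in part 2) of Theorem~\ref{thm:inner} gives the lower bound in \eqref{eq:ratio}.

Now take $\alpha=1/(1+C(S))$ and $u_0=\min\{p,\sqrt\alpha/g_e\}$. Then $mu_0^2/(4\alpha)\leq r/4$, and
\begin{align*}
\alpha C(g_ku_0/\alpha)&\leq\alpha C(S)+\frac\alpha2\log\frac1\alpha\leq1+\frac1{2e},\\
C(g_ku_0)&\geq C\big(g_k\min\{p,1/g_e\}\big)-\frac14\log\frac1\alpha\geq C(g_kp)-C(g_ep)-\frac14\log\frac1\alpha.
\end{align*}
With $y=p\min\{g_k,g_e\}$, we also have
\begin{equation*}
e^{2B_k/r}\geq\max\Big\{1,\frac{1+g_kp}{1+g_k/g_e}\Big\}\geq\max\Big\{1,\frac y2\Big\}\geq\frac{1+y}3.
\end{equation*}
Hence
\begin{equation*}
B_k\geq\min\{C_k,C_e\}-\frac r2\log3,\qquad D_k\geq C_k-C_e-r\Big(\frac54+\frac1{2e}+\frac14\log\frac1\alpha\Big).
\end{equation*}
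The two losses add up to less than $\gamma$.

Given $(R_1,R_2)\in\mathcal R'$, put $R_0=\min\{R_1,R_2,C_e\}$ and $R_k'=R_k-R_0$. Then $R_0\leq\min\{C_1,C_2,C_e\}$ and $R_k'\leq[C_k-C_e]^+$. Lower $R_0$ and $R_k'$ by the respective losses, stopping at zero. The resulting pair is achievable by part 2) of Theorem~\ref{thm:inner}, which completes the proof.

\end{document}
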